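\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{\bf Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{eg}{Example}[section]

\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Tr}{\mathrm{Tr}}\newcommand{\E}{\mathrm{E}}
\newcommand{\cn}[1]{\|#1\|_{\square}}

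\title{The Rate--ML Decoding Complexity Tradeoff of Space Time Block Codes under Arbitrary Decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the tradeoff between the rate of a linear space-time block code (STBC) and its worst case maximum likelihood (ML) decoding complexity, with no restriction on the decoding algorithm. Rate is measured by an effective rate $R_e$, which equals the usual number of real dimensions per channel use for codes with cubic shaping. It is shown that an ML decoder for \emph{any} linear STBC can be used to approximate the maximum cut of an arbitrary bounded degree graph whose number of vertices is $R_e$ divided by a polylogarithmic factor. Hence, on the $N\times N$ channel with a fixed PAM or square QAM alphabet, ML decoding is NP-hard under randomized reductions for every polynomial time constructible family of STBCs with $R_e\geq N^{\epsilon}$. Under the randomized exponential time hypothesis it requires time $2^{R_e/\mathrm{polylog}\,N}$. Full diversity STBCs which are ML decodable in time $2^{O(R_e)}\mathrm{poly}(N)$ are then constructed, so the optimal exponent is determined up to a polylogarithmic factor. For codes with cubic shaping and unitary weight matrices, NP-hardness is shown to hold already at every fixed rate above half a complex symbol per channel use.
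\end{abstract}

\section{Introduction}
\label{sec1}

Space-time block codes (STBCs) from orthogonal designs \cite{TJC} can be decoded one symbol at a time, but their rate is low. Information lossless codes from crossed product algebras \cite{SRS} and perfect codes \cite{ORBV,ESK} have full rate, but no efficient maximum likelihood (ML) decoder is known for them when the number $N$ of antennas is large. Rajan and Rajan \cite{RaR} posed the problem of finding the optimal tradeoff between rate and ML decoding complexity. They worked within the framework of multi-group decodable codes \cite{KaR}, and solved the problem for Clifford unitary weight designs whose group size is a power of two. Later work produced multi-group decodable codes of higher rate \cite{Ren,NaR1}, fast decodable codes \cite{BHV}, and decoders based on the generalized distributive law \cite{NaR2}. Behind all these works lies one question: can a sufficiently clever choice of weight matrices make ML decoding of a high rate code efficient?

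The known lower bounds do not answer this question, because each of them fixes the decoder. Berhuy, Markin and Sethuraman \cite{BMS} showed that a full rate $N\times N$ code over an alphabet of $M$ real values has complexity at least $M^{N^2+1}$, for decoders which condition on some symbols and search exhaustively over mutually orthogonal groups of the others. The bounds of \cite{JaO,JaE} concern the sphere decoder. Hardness results which apply to all algorithms are available when the reduction is free to choose the lattice \cite{Ver,Mic}. They cover uncoded spatial multiplexing, where the channel matrix is itself the lattice generator. A general code leaves far less freedom. A full rate square code has about $2N^4$ pairs of real symbols, and the interference between all of them is governed by only $N^2$ real channel parameters, in a pattern chosen by the code designer.

In this paper it is shown that this freedom is always enough, whatever pattern the designer chooses. The contributions are the following.
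\begin{itemize}
\item An effective rate $R_e$ is defined. It coincides with the rate $R$ of \cite{RaR} for codes with cubic shaping, and is within a constant factor of $R$ for codes with well conditioned generator matrices. A lower bound on the total interference between the symbols is derived in terms of it (Section \ref{sec2}).
\item A randomized reduction is given from approximate Max-Cut to ML decoding of an arbitrary given linear STBC (Theorem \ref{thm_red}). It follows that ML decoding is NP-hard for every explicit family with $R_e\geq N^\epsilon$, and that it takes time $2^{R_e/\mathrm{polylog}\,N}$ under the randomized exponential time hypothesis (Theorem \ref{thm_hard}). For codes with cubic shaping and unitary weight matrices, any fixed rate above one real dimension per channel use gives NP-hardness.
\item Full diversity codes with ML decoding time $2^{O(R_e)}\mathrm{poly}(N)$ are constructed for rates up to any fixed fraction of full rate (Theorem \ref{thm_up}). Thus the lower bound is tight up to the polylogarithmic factor. A variant shows that the lower bound would be false with $R$ in place of $R_e$ (Proposition \ref{prop_deg}).
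\end{itemize}
These results concern exact decoding in the worst case, with a fixed alphabet and $N$ receive antennas.

Several ideas in the proof have precedents. Marx \cite{Marx} and Chandrasekaran, Srebro and Harsha \cite{CSH} embed hard instances into arbitrary graphs of large treewidth, in settings where the interaction on every edge can be chosen freely. Random walks on an expanding subgraph were used to find rainbow subdivisions by Jiang, Letzter, Methuku and Yepremyan \cite{JLMY}, and in our embedding the interference matrices play the role of their edge colours. The unwanted interference is bounded using a sampling argument of Rudelson and Vershynin \cite{RuV}.

\subsection{Notation}
Bold letters stand for vectors and matrices. The Euclidean and spectral norms are written $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $\langle\bA,\bB\rangle=\mathrm{Re}\,\Tr(\bA^H\bB)$. The positive semidefinite order is $\preceq$. For a real matrix, $\cn{\bB}$ is the maximum of $\bx^T\bB\by$ over vectors with entries in $[-1,1]$. The stable rank of $\bA\neq\mathbf{0}$ is $\|\bA\|_F^2/\|\bA\|^2$. The base of $\log$ is two.

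\section{Rate and Interference in Linear STBCs}
\label{sec2}

Subsection \ref{subsec2_1} fixes the measures of rate and complexity. Subsection \ref{subsec2_2} shows that a code of high effective rate has a large amount of interference, and that this interference cannot be concentrated in a few directions.

\subsection{Measures of Rate and ML Decoding Complexity}
\label{subsec2_1}

A \emph{design} is a map $\bX(\bx)=\sum_{i=1}^Kx_i\bA_i$, where the weight matrices $\bA_i\in\mathbb{C}^{T\times N}$ are linearly independent over $\mathbb{R}$. Its rate is $R=K/T\leq2N$ dimensions per channel use (dpcu). Fix an even integer $M$. The STBC is obtained by letting each $x_i$ range over $\mathscr{A}=\{\pm1,\pm3,\dots,\pm(M-1)\}$. This covers square QAM inputs. It also covers rotated constellations, since a rotation can be absorbed into the weight matrices.

\begin{defn}
An \emph{ML decoder} for a design is an algorithm which, given $\bH\in\mathbb{C}^{N\times N}$ and $\bY\in\mathbb{C}^{T\times N}$, returns a vector $\bx\in\mathscr{A}^K$ minimizing $\|\bY-\bX(\bx)\bH\|_F^2$. It may be randomized, with error probability at most $1/3$. An \emph{explicit family} is a sequence of designs for $N=2,4,8,\dots$ which can be computed in time polynomial in $N$.
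\end{defn}

Matrices given to an algorithm have entries with rational real and imaginary parts. Irrational weight matrices are treated in Remark \ref{rem_irr}. A family defined for all $N$ may of course be restricted to powers of two.

\begin{defn}
Let $\bG=(\langle\bA_i,\bA_j\rangle)_{i,j}$ be the Gram matrix of a design. The \emph{effective rate} of the design is
\[
R_e=\frac{\Tr(\bG)}{T\,\|\bG\|}\quad\mathrm{dpcu}.
\]
The design has \emph{cubic shaping} if $\bG$ is a multiple of the identity.
\end{defn}

If $\bG$ has condition number $\kappa$, then $R/\kappa\leq R_e\leq R$. In particular $R_e=R$ under cubic shaping.

\begin{eg}
\label{eg1}
The perfect codes with QAM inputs \cite{ORBV,ESK} have cubic shaping and $R_e=2N$. The optimal four-group Clifford unitary weight designs of \cite{RaR} have cubic shaping and $R_e=2$, and all their weight matrices have stable rank $N$.
\end{eg}

\subsection{Interference Matrices}
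\label{subsec2_2}

Define the Hermitian $N\times N$ matrices
\[
\bW_{ij}=\tfrac12\left(\bA_i^H\bA_j+\bA_j^H\bA_i\right).
\]
For Hermitian $\bP$, let $\bQ(\bP)$ be the real symmetric $K\times K$ matrix with entries
\[
\bQ(\bP)_{ij}=\Tr(\bW_{ij}\bP)=\langle\bA_j,\bA_i\bP\rangle.
\]
Then $\bQ(\bI)=\bG$ and $\|\bX(\bx)\bH\|_F^2=\bx^T\bQ(\bH\bH^H)\bx$. Multi-group decodability requires $\bW_{ij}=\mathbf{0}$ whenever $i$ and $j$ are in different groups. Scaling all the weight matrices by a common factor changes neither $R_e$ nor the decoding problem. So, until the end of Section \ref{sec3}, the analysis is done with $\|\bG\|=1$.

\begin{lem}
\label{lem_bessel}
For every Hermitian $\bP$, every index $i$ and every set $V$ of indices,
\begin{align}
\|\bQ(\bP)\|\leq\|\bP\|,\qquad\sum_j\bQ(\bP)_{ij}^2&\leq\|\bA_i\bP\|_F^2,\label{eq_bessel}\\
\sum_{i,j\in V}\bW_{ij}^2&\preceq2\Big(\sum_{i\in V}\|\bA_i\|_F^2\Big)\bI.\label{eq_square}
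\end{align}
\end{lem}
\begin{IEEEproof}
The normalization gives $\|\bX(\bx)\|_F\leq\|\bx\|$. Taking adjoints gives $\sum_j\langle\bA_j,\bZ\rangle^2\leq\|\bZ\|_F^2$ for all $\bZ$. Since $\by^T\bQ(\bP)\bx=\langle\bX(\by),\bX(\bx)\bP\rangle$, both parts of \eqref{eq_bessel} follow.

Let $\bh$ be a unit vector. Taking $\bZ=\bv\bh^H$ and $\bZ=\sqrt{-1}\,\bv\bh^H$ gives $\sum_j|\bv^H\bA_j\bh|^2\leq2\|\bv\|^2$. Summing over the columns $\bv$ of $\bA_i$ gives $\sum_j\|\bA_i^H\bA_j\bh\|^2\leq2\|\bA_i\|_F^2$. Now \eqref{eq_square} follows from $\|\bW_{ij}\bh\|^2\leq\frac12\|\bA_i^H\bA_j\bh\|^2+\frac12\|\bA_j^H\bA_i\bh\|^2$.
\end{IEEEproof}

\begin{lem}
\label{lem_energy}
Let $I$ be a set of indices and let $E_I=\sum_{i\in I}\|\bA_i\|_F^2$. Then
\[
\sum_{i,j\in I}\|\bW_{ij}\|_F^2\geq\frac{E_I}{2}\Big(\frac{E_I}{T}-1\Big).
\]
\end{lem}
\begin{IEEEproof}
All sums are over $I$. We have
\[
2\|\bW_{ij}\|_F^2=\|\bA_i^H\bA_j\|_F^2+\mathrm{Re}\,\Tr\big((\bA_i^H\bA_j)^2\big).
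\]
The $T\times T$ matrix $\mathbf{S}=\sum_i\bA_i\bA_i^H$ has trace $E_I$, so $\sum_{i,j}\|\bA_i^H\bA_j\|_F^2=\Tr(\mathbf{S}^2)\geq E_I^2/T$.

For the second term, let $\bZ=\sum_i\bA_i\otimes\bA_i$ and let $\mathbf{\Pi}$ interchange the two factors of $\mathbb{C}^N\otimes\mathbb{C}^N$. We use $\bI+\mathbf{\Pi}\succeq\mathbf{0}$, a device familiar from quantum information (cf.\ \cite{WeH}). It gives
\[
0\leq\Tr\big(\bZ^H\bZ(\bI+\mathbf{\Pi})\big)=\sum_{i,j}\big(\Tr(\bA_i^H\bA_j)\big)^2+\sum_{i,j}\Tr\big((\bA_i^H\bA_j)^2\big).
\]
The real part of the first sum is at most $\sum_{i,j}\bG_{ij}^2$, which is at most $E_I$ by \eqref{eq_bessel} with $\bP=\bI$. So the real part of the second sum is at least $-E_I$.
\end{IEEEproof}

\begin{remark}
Suppose that the design has cubic shaping and that all its weight matrices have stable rank at least $r$. Then $\|\bW_{ij}\|_F^2\leq1/r$. If it is multi-group decodable with at most $\lambda$ symbols per group, Lemma \ref{lem_energy} gives $\lambda\geq r(R-1)/2$, whatever the delay. The four-group designs of Example \ref{eg1} have $\lambda=N/2$ and meet this bound with equality.
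\end{remark}

\section{Hardness of ML Decoding for Arbitrary STBCs}
\label{sec3}

In this section a graph is embedded into the ML metric of a given design. Subsection \ref{subsec3_1} selects a well connected set of strongly interfering symbols. Subsection \ref{subsec3_2} maps a subdivision of the graph into this set at random, and chooses a channel which switches on the corresponding couplings. Subsection \ref{subsec3_3} shows that the other couplings created by this channel are negligible in total. The reduction and its consequences are given in Subsections \ref{subsec3_4} and \ref{subsec3_5}.

Fix $b\geq2$ and $0<\gamma\leq1$, and put $\Lambda=\log(2KN)$. Let $F$ be a graph with $n\geq1$ vertices and maximum degree at most $b$. Parallel edges are allowed. We assume that one of the following holds, where $C_0=C_0(M,b,\gamma)$ is a large constant.
\begin{itemize}
\item \emph{Case A:} $n\leq R_e/(C_0\Lambda^{22})$. In this case we set $r=1$.
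\item \emph{Case B:} The design has cubic shaping, all its weight matrices have stable rank at least $r\geq1$, and $n^3\leq\big(r(R-1)-2\big)/(C_0\Lambda^{16})$.
\end{itemize}
In both cases $n\leq K$, since $r\leq T$. The constants implied by $O(\cdot)$ depend on $M,b,\gamma$ but not on $C_0$. We write $\delta=1024/C_0$ and assume $\delta\leq1$.

\subsection{An Expanding Interference Graph}
\label{subsec3_1}

Let $\Gamma$ be a connected bipartite graph with sides $V_0,V_1$. We write $p^t(i,j)$ for the $t$-step transition probability of its simple random walk. We put $\pi(i)=\deg(i)/|E(\Gamma)|$, which is a probability distribution on each side.

\begin{lem}
\label{lem_graph}
One can find in polynomial time a connected bipartite graph $\Gamma$ on a subset of $\{1,\dots,K\}$, and an even integer $\ell\geq2$ with $\ell=O(\Lambda^3)$, such that the following hold for some $\alpha\leq1$ and $k,w>0$.
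\begin{enumerate}
\item Every vertex $i$ has degree at least $k$ and satisfies $\alpha/2\leq\|\bA_i\|_F^2\leq\alpha$ and $\|\bA_i\|^2\leq\alpha/r$.
\item Every edge $\{i,j\}$ satisfies $\|\bW_{ij}\|_F^2\geq w$.
\item For all $i,j\in V_0$ and even $t\geq\ell$, $|p^t(i,j)/\pi(j)-1|\leq1/(4bK)$.
\item The number $\sigma=\alpha/(kw)$ satisfies
\begin{equation}
\label{eq_sigma}
n\sigma\leq\delta\Lambda^{-20}\ \text{ in Case A},\qquad n^3\sigma/r\leq\delta\Lambda^{-15}\ \text{ in Case B}.
\end{equation}
\end{enumerate}
\end{lem}
\begin{IEEEproof}
We first find a set $I$ of indices which satisfies the norm bounds in 1) and
\begin{equation}
\label{eq_D}
\sum_{i,j\in I,\ i\neq j}\|\bW_{ij}\|_F^2\geq D\alpha|I|.
\end{equation}
In Case B take all indices and $\alpha=1$. Since $\|\bW_{ii}\|_F^2\leq1/r$, Lemma \ref{lem_energy} gives \eqref{eq_D} with $D=(r(R-1)-2)/(2r)$.

In Case A, the total energy is $\Tr(\bG)=R_eT\geq1$. The indices with $\|\bA_i\|_F^2<1/(2K)$ carry at most half of it. The other energies lie in $[1/(2K),1]$, and so fall into at most $2\Lambda$ dyadic intervals. Hence some dyadic class $I$ has $E_I\geq R_eT/(4\Lambda)$. Let $\alpha$ be the largest energy in $I$. We have $\|\bW_{ii}\|_F^2\leq\|\bA_i\|_F^2$, $E_I\geq\alpha|I|/2$ and $R_e\geq24\Lambda$. So Lemma \ref{lem_energy} gives \eqref{eq_D} with $D=R_e/(32\Lambda)$.

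List the numbers $\|\bW_{ij}\|_F^2$, over unordered pairs of distinct indices in $I$, as $w_1\geq w_2\geq\cdots$. Comparison with the harmonic series gives an $m$ with $mw_m\geq D\alpha|I|/(4\Lambda)$. Put $w=w_m$. The first $m$ pairs form a graph, and the greedy algorithm finds a bipartite subgraph with $m'\geq m/2$ edges. Put $k=m'/(4|I|)$. Then $\sigma\leq32\Lambda/D$, which gives \eqref{eq_sigma}.

We now prune this subgraph in a standard way (cf.\ \cite{KVV}). Let $\psi=1/(4\log(2m'))$, and let the volume of a vertex set be the sum of its degrees. The algorithmic form of Cheeger's inequality \cite{Chu} does one of two things for a connected graph in polynomial time. It certifies that the second eigenvalue of the walk is at most $1-\psi^2/4$, or it finds a nonempty set $S$, of at most half the total volume, with at most $\psi\,\mathrm{vol}(S)$ edges leaving it. Repeatedly delete vertices of degree less than $k$, and the edges leaving such a set in a component, until all degrees are at least $k$ and all components are certified.

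Vertex deletions remove at most $k|I|=m'/4$ edges. For each cut, charge $\psi$ to every edge end in $S$. The volume of the component containing that end is at least halved, so each end is charged at most $\log(2m')$ times. Thus cuts remove at most $m'/2$ edges, and some component $\Gamma$ survives. Its spectrum is symmetric about zero, so all its eigenvalues other than $\pm1$ have modulus at most $1-\psi^2/4$. The spectral expansion of $p^t$ gives $|p^t(i,j)/\pi(j)-1|\leq K^2(1-\psi^2/4)^t$ for even $t$ and $i,j\in V_0$. This gives 3).
\end{IEEEproof}

On an edge of $\Gamma$ we have $\|\bW_{ij}\|_F\leq\|\bA_i\|\|\bA_j\|_F$, so $w\leq\alpha^2/r$. Consequently
\begin{equation}
\label{eq_par}
\frac1k\leq\frac{\sigma}{r},\qquad\frac{1}{k\sqrt w}\leq\sigma,\qquad\frac{\alpha}{k}=\sigma w.
\end{equation}

\subsection{Random Embedding}
\label{subsec3_2}

Let $\hat F$ be obtained from $F$ by replacing every edge by a path of $L=4\ell$ edges. The vertices of $\hat F$ are called \emph{positions}. Let $d=O(nL)$ be the total number of positions and edges of $\hat F$. Make the following random choices.
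\begin{enumerate}
\item For the vertices $v$ of $F$, choose $\phi(v)\in V_0$ independently according to $\pi$.
\item Extend $\phi$ along each path, independently, as an $L$-step random walk on $\Gamma$ conditioned on its two ends.
\item Independently of $\phi$, choose signs $\chi_e=\pm1$ for the edges of $\hat F$, uniformly subject to their product being $-1$ on each path.
\end{enumerate}
Let $\bJ$ be the adjacency matrix of $\hat F$ with these signs. For an edge $e=\{c,c'\}$ of $\hat F$ put
\[
\bU_e=\frac{\bW_{\phi(c)\phi(c')}}{\|\bW_{\phi(c)\phi(c')}\|_F^2},\qquad\text{and let}\qquad\bD=\sum_e\chi_e\bU_e.
\]
Note that $\|\bU_e\|_F\leq1/\sqrt w$. The channel will satisfy $\bH\bH^H=\bI+\theta\bD$ for a small $\theta>0$.

For positions $c,z$ write $\bQ(\bP)[c,z]$ for $\bQ(\bP)_{\phi(c)\phi(z)}$. Then $\bQ(\bU_e)[c,z]=1$ when $\{c,z\}=e$. Let $\bB_e$ be the matrix, indexed by positions, whose entry is $\bQ(\bU_e)[c,z]$ if $c\neq z$ and $\{c,z\}\neq e$, and zero otherwise. With $\bB=\sum_e\chi_e\bB_e$ we have
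\begin{equation}
\label{eq_split}
\bQ(\bD)[c,z]=\bJ[c,z]+\bB[c,z]\qquad(c\neq z).
\end{equation}

To analyze $\bB$ we cut $\hat F$ into trees. Number the edges of each path $1,\dots,L$ and its positions $0,\dots,L$. Give the edge or interior position numbered $t$ the \emph{type} $\lceil t/\ell\rceil\in\{1,2,3,4\}$, and give the vertices of $F$ type $1$. Let $F_j$ be obtained by deleting from each path the edges of type $j$ and the positions strictly between $(j-1)\ell$ and $j\ell$. It is a forest, with one tree $T_v$ of size $O(L)$ for each vertex $v$ of $F$. It contains every edge and position whose type is not $j$. Hence \emph{any edge and any two positions lie in a common $F_j$}.

Let $\mathsf{P}_j$, with expectation $\E_j$, be the following law for $(\phi,\chi)$ on $F_j$. The signs are independent, uniform and independent of $\phi$. The trees are independent. In $T_v$, the image of $v$ has law $\pi$ on $V_0$, and the image of every other position is a uniformly random neighbour of the image of its parent. Call a distribution \emph{spread} if it gives probability at most $1/k$ to every point.

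\begin{lem}
\label{lem_forest}
\begin{enumerate}
\item Every nonnegative function $\Phi$ of the restriction of $(\phi,\chi)$ to $F_j$ satisfies $\E\Phi\leq2\E_j\Phi$.
\item Under $\mathsf{P}_j$, the image of every edge is uniform on $E(\Gamma)$ and the image of every position $c$ is spread. The latter remains spread when conditioned on the image of one other position, or on the images of the two ends of an edge not containing $c$.
\item If $e,c,z$ lie in $F_j$, then $\E_j\,\bB_e[c,z]^2\leq\sigma/r$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
1) Each path loses an edge, so the signs on $F_j$ are independent and uniform under both laws. Write $\phi_t$ for the image of position $t$ of a path. Sum over the images of the deleted positions, and reverse the part of the walk from $j\ell$ to $L$ using $\pi(i)p(i,i')=\pi(i')p(i',i)$. This shows that the density of the true law with respect to $\mathsf{P}_j$ is
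\[
\prod_{\text{paths}}\frac{p^\ell(\phi_{(j-1)\ell},\phi_{j\ell})/\pi(\phi_{j\ell})}{p^L(\phi_0,\phi_L)/\pi(\phi_L)}.
\]
There are at most $bK/2$ paths. By Lemma \ref{lem_graph} the density is at most $\exp(1/3)<2$.

2) A homomorphism from $T_v$ to $\Gamma$ which sends $v$ into $V_0$ has probability
\[
|E(\Gamma)|^{-1}\prod_{c\in T_v}\deg(\phi(c))^{1-\deg_{T_v}(c)}.
\]
This expression does not single out a root. So the tree may be generated from any of its positions, starting with $\pi$ on the appropriate side, and every edge has a uniform image. A single step of the walk is spread, and so is any mixture of single steps, including $\pi$. The remaining claims follow by rooting at a conditioned position, or by independence if $c$ is in another tree.

3) Assume $c\neq z$ and $\{c,z\}\neq e$. We claim that, after possibly exchanging $c$ and $z$, the image of $z$ is spread given the images of $c$ and of the ends of $e$. If one of the two positions is outside the tree of $e$, call it $z$ and use 2) and independence. Otherwise root the tree at an end of $e$, and let $z$ be at least as far from $e$ as $c$ is. Then $z\notin e$, and neither $c$ nor an end of $e$ is a descendant of $z$. This proves the claim. By \eqref{eq_bessel}, the conditional second moment is at most $\|\bA_{\phi(c)}\bU_e\|_F^2/k\leq\alpha/(rwk)=\sigma/r$.
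\end{IEEEproof}

\subsection{Bounding the Unwanted Interference}
\label{subsec3_3}

Two standard inequalities are needed. The first combines symmetrization with the contraction principle \cite[eq.~(4.20)]{LeT}. If $\eta_t$ are independent random variables, $\tau_t$ are independent uniform signs, and $a$ ranges over a finite set, then
\begin{equation}
\label{eq_sym}
\E\max_a\sum_t|f_{a,t}(\eta_t)|\leq\max_a\sum_t\E|f_{a,t}(\eta_t)|+2\,\E\max_a\sum_t\tau_tf_{a,t}(\eta_t).
\end{equation}
The second is the matrix Bernstein inequality \cite[Theorem 6.1.1]{Tro}. If $\bZ_v$ are independent, centred, Hermitian $N\times N$ matrices with $\|\bZ_v\|\leq a$, then
\begin{equation}
\label{eq_bern}
\E\Big\|\sum_v\bZ_v\Big\|\leq\Big(2\ln(2N)\Big\|\sum_v\E\bZ_v^2\Big\|\Big)^{1/2}+\frac a3\ln(2N).
\end{equation}
The next lemma is a version of the cut norm estimate of \cite{RuV}, with the same method of proof.

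\begin{lem}
\label{lem_sample}
Let $\xi_u$ and $\zeta_t$ be mutually independent, finitely valued random variables, with at most $n$ of each kind. Let $\kappa_{ut}$ be a real function of $(\xi_u,\zeta_t)$. Suppose that, for all $u,t$ and all functions $g$ with $|g|\leq1$,
\[
\E\kappa_{ut}^2\leq h^2,\qquad\E_{\xi_u}\big|\E_{\zeta_t}[g(\zeta_t)\kappa_{ut}]\big|\leq\mu.
\]
Then $\E\cn{(\kappa_{ut})}\leq n^2\mu+4n^{3/2}h$.
\end{lem}
\begin{IEEEproof}
The norm equals $\max_{\bx}\sum_t|\sum_ux_u\kappa_{ut}|$, where $\bx$ ranges over sign vectors. Fix the $\xi_u$ and apply \eqref{eq_sym} to the $\zeta_t$. After averaging over the $\xi_u$, the last term is $2\sum_u\E|\sum_t\tau_t\kappa_{ut}|\leq2n^{3/2}h$. The first term is
\[
\max_{\bx}\sum_t\E_{\zeta_t}\Big|\sum_ux_u\kappa_{ut}\Big|=\max_{(g_t)}\sum_u\Big|\sum_t\E_{\zeta_t}[g_t(\zeta_t)\kappa_{ut}]\Big|,
\]
where the $g_t$ range over functions with values $\pm1$. Apply \eqref{eq_sym} again, now to the $\xi_u$. The first term is at most $n^2\mu$, and the last is $2\sum_t\E|\sum_u\tau_u\kappa_{ut}|\leq2n^{3/2}h$.
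\end{IEEEproof}

In Case A let $\bB_0$ have entries $\bQ(\bI)[c,z]$ for $c\neq z$ and zero diagonal. In Case B let $\bB_0=\mathbf{0}$. In both cases $\bB_0[c,z]=\bG_{\phi(c)\phi(z)}$ whenever $\phi(c)\neq\phi(z)$. Let $m_0$ be the number of positions minus the size of the image of $\phi$. Finally, put
\[
\theta=\frac{\sqrt w}{C_1L\Lambda}\ \text{ in Case A},\qquad\theta=\frac{\sqrt w}{C_1d}\ \text{ in Case B},
\]
where $C_1\geq4b$ is a sufficiently large constant independent of $C_0$. Note that $\theta b\leq\alpha/4$.

\begin{prop}
\label{prop_err}
We have $\E\|\theta\bD\|\leq1/20$ and
\[
\E\big[\,m_0+\cn{\bB}+\theta^{-1}\cn{\bB_0}\big]=O(\sqrt\delta\,n).
\]
\end{prop}
\begin{IEEEproof}
By Lemma \ref{lem_forest}, two given positions have the same image with probability at most $2/k$. So $\E m_0\leq d^2\sigma/r$ by \eqref{eq_par}, and this is $O(\delta n)$ in both cases by \eqref{eq_sigma}.

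In Case B we have $\|\theta\bD\|\leq1/C_1$ always. The signs are uniform, pairwise independent and independent of $\phi$. Hence Lemma \ref{lem_forest} gives $\E\,\bB[c,z]^2=\sum_e\E\,\bB_e[c,z]^2\leq2d\sigma/r$. Summing the absolute values of the entries,
\[
\E\cn{\bB}\leq d^2\sqrt{2d\sigma/r}=O\big(nL^{5/2}\sqrt{n^3\sigma/r}\big)=O(\sqrt\delta\,n).
\]

The rest of the proof concerns Case A. Put $\Omega=n\sqrt{n\sigma}$. Since $n\sigma\leq1$, we have $n^2\sigma\leq\Omega$.

\emph{Step 1: the spectral norm.} Let $\bD'=\sum_v\chi_{e_v}\bU_{e_v}$ be a sum with at most one edge $e_v$ from each tree $T_v$ of some $F_j$. The graph $\Gamma$ has at least $k|V(\Gamma)|$ ordered pairs of adjacent vertices. By \eqref{eq_square} and Lemma \ref{lem_forest},
\[
\E_j\bU_e^2\preceq\frac{2\alpha}{kw^2}\,\bI=\frac{2\sigma}{w}\,\bI.
\]
So \eqref{eq_bern} and $n\sigma\leq1$ give
\begin{equation}
\label{eq_delta}
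\E_j\|\bD'\|=O(\Lambda/\sqrt w).
\end{equation}
The matrix $\bD$ is a sum of $O(L)$ matrices of this form. This proves $\E\|\theta\bD\|\leq1/20$ for large $C_1$.

\emph{Step 2: a fixed matrix.} Fix a Hermitian $\bP$. Let $c_u\in T_u$ and $z_t\in T_t$ be positions, where $u$ and $t$ range over disjoint sets of vertices of $F$. Let $\omega_v$ denote the restriction of $(\phi,\chi)$ to $T_v$. We apply Lemma \ref{lem_sample} under $\mathsf{P}_j$ to the variables $\omega_u,\omega_t$ and to $\kappa_{ut}=\bQ(\bP)[c_u,z_t]$. By \eqref{eq_bessel} and \eqref{eq_par} we may take $h^2=\alpha\|\bP\|^2/k=\sigma w\|\bP\|^2$. Given $g$, define $\bx\in\mathbb{R}^K$ by
\begin{equation}
\label{eq_x}
x_i=\E_j\big[g(\omega_t)\,1\{\phi(z_t)=i\}\big].
\end{equation}
Since $\phi(z_t)$ is spread, $\|\bx\|^2\leq1/k$. The inner expectation in Lemma \ref{lem_sample} is $(\bQ(\bP)\bx)_{\phi(c_u)}$. Its second moment is at most $\|\bP\|^2/k^2$, so we may take $\mu=\sigma\sqrt w\|\bP\|$. Hence
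\begin{equation}
\label{eq_fixed}
\E_j\cn{(\bQ(\bP)[c_u,z_t])_{u,t}}\leq5\sqrt w\,\|\bP\|\,\Omega.
\end{equation}

\emph{Step 3: splitting into classes.} The matrix $\bB$ has one term $\chi_e\bB_e[c,z]$ for each triple $(e,c,z)$. For each triple of types, fix a $j$ different from all three, and number the edges and the positions within each tree of $F_j$. Put two triples $(e,c,z)$ in the same class if they have the same three types and the same three numbers. There are $O(L^3)$ classes. A class picks out at most one edge $e_v$ and at most one of each of the positions $c_v,z_v$ in every tree $T_v$. Its contribution to $\bB$ is the matrix with $(u,t)$ entry
\begin{equation}
\label{eq_class}
\sum_v\chi_{e_v}\bB_{e_v}[c_u,z_t],
\end{equation}
where missing terms are zero. We show that the expected norm of this matrix under $\mathsf{P}_j$ is $O(\Lambda\Omega)$.

By Lemma \ref{lem_forest}, each entry with $u=t$ has second moment at most $n\sigma$. These entries contribute at most $\Omega$.

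For the other entries, colour the vertices of $F$ independently and uniformly with the colours $1,2,3$. The sum of the terms with $u,t,v$ distinct is $27$ times the average, over colourings, of the partial sum in which $u,t,v$ have colours $1,2,3$ respectively. The sum of the terms with $v=u\neq t$ is $9$ times the average of the partial sum in which $u,t$ have colours $1,2$. The terms with $v=t\neq u$ are symmetric to these. By convexity of the norm, it is enough to bound the two partial sums for a fixed colouring.

\emph{Step 4: three distinct trees.} The partial sum has entries $\bQ(\bD')[c_u,z_t]$, where $\bD'$ is the sum of $\chi_{e_v}\bU_{e_v}$ over the $v$ of colour $3$. Condition on the trees of that colour. Then \eqref{eq_fixed} and \eqref{eq_delta} give the bound $O(\Lambda\Omega)$.

\emph{Step 5: the edge shares a tree with one position.} Apply Lemma \ref{lem_sample} to $\kappa_{ut}=\chi_e\bQ(\bU_e)[c,z_t]$, where $e=e_u$ and $c=c_u$. By Lemma \ref{lem_forest} we may take $h^2=\sigma$. With $\bx$ as in \eqref{eq_x}, the inner expectation is $\pm(\bQ(\bU_e)\bx)_{\phi(c)}$. We show that its second moment is at most $\sigma^2$.

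If $c\notin e$, then $\phi(c)$ is spread given the images of the ends of $e$. Also $\|\bQ(\bU_e)\bx\|^2\leq1/(wk)$. So the second moment is at most $1/(wk^2)\leq\sigma^2$, by \eqref{eq_par}.

If $e=\{c,c'\}$, condition on $\phi(c)=i$ and put
\[
\bZ=\sum_{i'}x_{i'}\bW_{ii'}=\tfrac12\big(\bA_i^H\bX(\bx)+\bX(\bx)^H\bA_i\big),\qquad\text{so that}\quad\|\bZ\|^2\leq\alpha/k.
\]
Then $|(\bQ(\bU_e)\bx)_i|=|\Tr(\bZ\bU_e)|\leq|\bQ(\bZ)_{i\phi(c')}|/w$. Since $\phi(c')$ is spread, \eqref{eq_bessel} bounds the second moment by
\[
\frac{\|\bA_i\bZ\|_F^2}{kw^2}\leq\frac{\alpha^2}{k^2w^2}=\sigma^2.
\]
So we may take $\mu=\sigma$, and this partial sum contributes at most $5\Omega$.

\emph{Step 6: conclusion.} Summing over classes and using part 1) of Lemma \ref{lem_forest} gives $\E\cn{\bB}=O(L^3\Lambda\Omega)$. In the same way, $\bB_0$ splits into $O(L^2)$ classes of pairs $(c,z)$. In each class, the entries with $u=t$ have second moment at most $\alpha/k=\sigma w$, by \eqref{eq_bessel} and Lemma \ref{lem_forest}. The other entries are handled by colouring and by \eqref{eq_fixed} with $\bP=\bI$. Thus $\theta^{-1}\E\cn{\bB_0}=O(\theta^{-1}L^2\sqrt w\,\Omega)=O(L^3\Lambda\Omega)$. Finally $L^3\Lambda\Omega=O(\Lambda^{10}n\sqrt{n\sigma})=O(\sqrt\delta\,n)$ by \eqref{eq_sigma}.
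\end{IEEEproof}

\subsection{The Reduction}
\label{subsec3_4}

Let $\mathrm{mc}(F)$ denote the largest number of edges in a cut of $F$.

\begin{thm}
\label{thm_red}
For all $M,b,\gamma$ there is a constant $C_0$ such that, in each of Cases A and B, a randomized polynomial time algorithm does the following. Given the design and the graph $F$, it outputs $\bH$, $\bY$ and a map $\phi$ from the vertices of $F$ to $\{1,\dots,K\}$. With probability at least $3/4$, the matrix $\bH$ has condition number less than $2$, and for every ML solution $\hat\bx$ the cut $v\mapsto\mathrm{sign}(\hat x_{\phi(v)})$ has at least $\mathrm{mc}(F)-\gamma n$ edges.
\end{thm}
\begin{IEEEproof}
Find $\Gamma$ and sample $(\phi,\chi)$. The conditioned walks can be sampled step by step from the powers of the transition matrix, with negligible error in total variation. Put $\Xi=\cn{\bB}+\theta^{-1}\cn{\bB_0}$. By Proposition \ref{prop_err} and Markov's inequality, if $C_0$ is large then with probability at least $4/5$
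\begin{equation}
\label{eq_good}
\|\theta\bD\|\leq\tfrac12\qquad\text{and}\qquad4bm_0+2M^2\Xi\leq3\gamma n.
\end{equation}
Assume \eqref{eq_good}. Let $\bH=(\bI+\theta\bD)^{1/2}$, which has condition number at most $\sqrt3$. Let $\bQ=\bQ(\bI+\theta\bD)\succeq\bG/2$, and let $S$ be the image of $\phi$ on $\hat F$. Define
\[
\beta_i=(M-1)\sum_{j\notin S}\bQ_{ij}\quad(i\in S),\qquad\beta_i=M\sum_j|\bQ_{ij}|+\theta\quad(i\notin S),
\]
and put $\bY=\bX(\bQ^{-1}\boldsymbol\beta)\bH$. Up to a constant, the ML metric is $\bx^T\bQ\bx-2\boldsymbol\beta^T\bx$. These formulas are compatible with a common scaling of the weight matrices, so the algorithm need not normalize the design.

The algorithm outputs rational approximations of $\bH$ and $\bY$ which keep the condition number below $2$ and change the metric of every codeword by at most $\gamma\theta/2$. Polynomially many bits suffice. It is therefore enough to prove the claim for every $\hat\bx$ whose exact metric is within $\gamma\theta$ of the minimum.

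\emph{Symbols outside $S$.} If $i\notin S$ and $x_i<M-1$, then increasing $x_i$ by $2$ changes the metric by $4(\bQ\bx)_i+4\bQ_{ii}-4\beta_i\leq-4\theta$. So $\hat x_i=M-1$ for all $i\notin S$. On vectors with this property the linear terms in $S$ cancel, and the metric is $\sum_{i,j\in S}\bQ_{ij}x_ix_j$ plus a constant.

Choose a set $\mathcal{U}$ of positions which $\phi$ maps bijectively onto $S$. It omits $m_0$ positions. Put $y_c=x_{\phi(c)}$ for $c\in\mathcal{U}$ and $y_c=0$ otherwise. By \eqref{eq_split}, the metric is a constant plus
\begin{equation}
\label{eq_metric}
\sum_{c\in\mathcal{U}}q_c(y_c^2-1)+\theta\,\by^T\bJ\by+\by^T(\bB_0+\theta\bB)\by,
\end{equation}
where $q_c=\bQ_{\phi(c)\phi(c)}\geq\alpha/4\geq\theta b$. The last term has modulus at most $\theta M^2\Xi$.

\emph{Passing to signs.} Let $\bs=\mathrm{sign}(\by)$, with $\mathrm{sign}(0)=0$. Summing over the edges $\{c,z\}$ inside $\mathcal{U}$,
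\[
|\by^T\bJ\by-\bs^T\bJ\bs|\leq\sum_{\{c,z\}}2(|y_cy_z|-1)\leq\sum_{\{c,z\}}(y_c^2+y_z^2-2)\leq b\sum_{c\in\mathcal{U}}(y_c^2-1).
\]
So the first two terms of \eqref{eq_metric} add up to at least $\theta\,\bs^T\bJ\bs$, with equality when $\by=\bs$.

Let $J_{\min}$ be the minimum of $\bs^T\bJ\bs$ over sign vectors on all positions. Setting $m_0$ coordinates of a sign vector to zero changes this form by at most $2bm_0$. Compare $\hat\bx$ with the vector obtained by restricting a minimizer to $\mathcal{U}$. It follows that $\hat s_c=\mathrm{sign}(\hat x_{\phi(c)})$, defined on all positions, satisfies
\begin{equation}
\label{eq_near}
\hat\bs^T\bJ\hat\bs\leq J_{\min}+4bm_0+2M^2\Xi+\gamma\leq J_{\min}+4\gamma n.
\end{equation}

\emph{Reading off the cut.} On the path joining vertices $u$ and $v$ of $F$, the $L$ terms $\chi_{\{c,z\}}s_cs_z$ have product $-s_us_v$. The interior signs can give them any values with this product. Since $L$ is even, their least sum is $-L$ if $s_u\neq s_v$, and $-L+2$ otherwise. So a sign vector which induces a cut of $F$ with $a$ edges has
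\[
\bs^T\bJ\bs\geq(4-2L)|E(F)|-4a,
\]
and equality is attainable for every cut. Together with \eqref{eq_near}, this shows that the cut induced by $\hat\bs$ has at least $\mathrm{mc}(F)-\gamma n$ edges.
\end{IEEEproof}

\begin{remark}
\label{rem_irr}
Perfect codes have irrational entries. The proof applies to any design with cubic shaping whose normalized entries can be computed to $p$ bits in time polynomial in $p$ and the size of the design. Indeed, approximate values of $\|\bW_{ij}\|_F^2$ suffice to choose $\Gamma$, at the cost of a constant factor in $\sigma$. The pair $(\phi,\chi)$ is sampled from $\Gamma$ alone, and $\bH,\bY$ are needed only approximately.
\end{remark}

\subsection{Lower Bounds on ML Decoding Complexity}
\label{subsec3_5}

We use the quasi-linear PCP theorem of Dinur \cite{Din}, which builds on \cite{BSS}, followed by the linear size gap preserving reductions of Papadimitriou and Yannakakis \cite{PaY}. Together they give constants $b,\gamma$, a positive integer $c_0$, and a polynomial time map from 3-CNF formulas with $m$ clauses to pairs $(F,\nu)$ with the following properties. The graph $F$ has maximum degree at most $b$ and $n$ vertices, where $m\leq n=O(m\log^{c_0}m)$. If the formula is satisfiable then $\mathrm{mc}(F)\geq\nu$, and otherwise $\mathrm{mc}(F)<\nu-\gamma n$.

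The randomized exponential time hypothesis (ETH) asserts that no bounded error algorithm decides satisfiability of such formulas in time $2^{o(m)}$. By the sparsification lemma \cite{IPZ}, it may be stated in terms of clauses or of variables.

\begin{thm}
\label{thm_hard}
Fix $M$ and consider any explicit family of designs.
\begin{enumerate}
\item Let $\epsilon>0$. Suppose that $R_e\geq N^\epsilon$ for all large $N$. Alternatively, suppose that for all large $N$ the design has cubic shaping and weight matrices of stable rank at least $r$, with $r(R-1)\geq N^\epsilon$. Then ML decoding of the family is NP-hard under randomized reductions. A polynomial time ML decoder would imply $\mathrm{NP}=\mathrm{RP}$.
\item There is an absolute constant $c$ with the following property. Let $\rho(N)$ be computable in time polynomial in $N$, with $\log^cN\leq\rho(N)\leq R_e$ and $\rho(2N)\leq4\rho(N)$ for all large $N$. Under randomized ETH, the family has no ML decoder whose running time is $2^{\rho(N)/\log^cN}$ times a polynomial in the input length.
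\end{enumerate}
\end{thm}
\begin{IEEEproof}
For an explicit family, $\Lambda=O(\log N)$. Given a formula, compute $(F,\nu)$ and choose $N$ so that Case A or Case B holds. Run the algorithm of Theorem \ref{thm_red} and then the decoder. Accept if the resulting cut has at least $\nu-\gamma n$ edges. An unsatisfiable formula is never accepted, and a satisfiable one is accepted with probability at least $1/2$. In 1), $N$ can be taken polynomial in $n$, which proves the claim.

For 2), put $c=c_0+25$ and let $N$ be the least power of two with $\rho(N)\geq n\log^{23}N$. For large $n$, we have $N\geq n/2$ because $\rho(N)\leq2N$, and Case A holds. Minimality gives $\log^cN\leq\rho(N)\leq4n\log^{23}N$. Hence $\log N=O(\sqrt n)=o(m)$, so all polynomial factors are $2^{o(m)}$. Also $\rho(N)/\log^cN\leq4n/\log^{c_0+2}N=o(m)$. The total time would be $2^{o(m)}$.
\end{IEEEproof}

\begin{eg}
Every explicit family of full rate codes with cubic shaping is NP-hard to decode, and under randomized ETH it cannot be decoded in time $2^{N/\log^cN}$. By the second alternative in 1), NP-hardness also holds for every explicit family with cubic shaping, weight matrices with orthonormal columns, and rate $R\geq1+\epsilon$. This includes the four-group designs of Example \ref{eg1}, whose rate is one complex symbol per channel use. It still includes them after any rotation within the groups which keeps the stable ranks above a fixed power of $N$.
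\end{eg}

\section{Full Diversity STBCs Meeting the Tradeoff}
\label{sec4}

The lower bound made no use of diversity. In this section it is shown to be tight, up to the polylogarithmic factor, even among full diversity codes. These are the codes in which the difference of any two distinct codewords has rank $N$.

\subsection{Construction and Decoding}

Let $1\leq q\leq N$, let $0<\epsilon<1$ be rational, and put $T_0=\lceil2N/\epsilon\rceil$ and $K=2qT_0$. Let $\bX_0(\bx)$ be the $T_0\times N$ matrix whose $t$-th row carries the $t$-th block of $2q$ symbols, as the real and imaginary parts of its first $q$ entries. Its other entries are zero. For a rational $a>0$ define
\begin{equation}
\label{eq_code}
\bX(\bx)=\left[\begin{array}{c}\bX_0(\bx)\\u(\bx)\,\bI_N\end{array}\right],\qquad u(\bx)=\sum_{i=1}^Ka_ix_i,\qquad a_i=aM^{-i}.
\end{equation}
The number $u(\bx)$ is a base $M$ expansion, and has two properties. Distinct prefixes $(x_1,\dots,x_i)$ give partial sums which differ by at least $2a_i$. The terms after the $i$-th have a sum of modulus less than $a_i$. In particular $u$ is injective on $\mathscr{A}^K$, so the code has full diversity. All its symbols are coupled through $u$.

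\begin{thm}
\label{thm_up}
With $a=\epsilon/(2N)$, the full diversity code \eqref{eq_code} has $2q(1-\epsilon)\leq R_e\leq R\leq2q$. It has a deterministic ML decoder whose running time is $M^{2q}$ times a polynomial in the input length.
\end{thm}
\begin{IEEEproof}
The Gram matrix is $\bI+N\mathbf{a}\mathbf{a}^T$, where $\mathbf{a}=(a_i)$ and $N\|\mathbf{a}\|^2\leq\epsilon/2$. Also $T\leq(1+\epsilon/2)T_0$. So $R_e\geq2q/(1+\epsilon/2)^2\geq2q(1-\epsilon)$.

Assume $h=\|\bH\|_F^2>0$. Write $\bx_t$ for the $t$-th block of symbols and $u_t(\bx_t)$ for its contribution to $u$. For some functions $f_t$ and some real $y$, the metric is a constant plus
\[
\sum_tf_t(\bx_t)+h\,(u(\bx)-y)^2.
\]
For real $v$, let $g_t(v)$ be the block minimizing $f_t(\bx_t)+h(v+u_t(\bx_t)-y)^2$, with ties resolved in favour of the smallest $u_t$. After removing a term which depends only on $v$, this is a minimum of $B=M^{2q}$ affine functions of $v$. So $g_t$ partitions the real line into at most $B$ intervals, which can be found with $O(B\log B)$ operations. The ML solution with the smallest value of $u$ satisfies $\bx_t=g_t(u(\bx)-u_t(\bx_t))$ for every $t$.

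We build lists $\mathcal{L}_t$ of prefixes with $t$ blocks, starting from the empty prefix. For $p\in\mathcal{L}_{t-1}$, let $I_p$ be the open interval of radius $a_{2qt}$ around the partial sum of $p$. Put
\[
\mathcal{L}_t=\{(p,\bx_t):p\in\mathcal{L}_{t-1},\ \bx_t\in g_t(I_p)\}.
\]
If $\bx$ has prefix $p$, then $u(\bx)-u_t(\bx_t)\in I_p$. By induction, $\mathcal{L}_{T_0}$ contains the above ML solution.

The intervals $I_p$ are disjoint. Hence each of the at most $B-1$ breakpoints of $g_t$ lies in at most one of them, and $|\mathcal{L}_t|\leq|\mathcal{L}_{t-1}|+B-1$. So all the lists have at most $T_0B$ elements. They are built by binary search, and the decoder returns the best element of the last list.
\end{IEEEproof}

Fix $M$ and $\epsilon$, and consider effective rates of order $N^{\eta}$ with $0<\eta\leq1$, up to $2N(1-\epsilon)$. By Theorems \ref{thm_hard} and \ref{thm_up}, under randomized ETH the least ML decoding complexity, taken over all explicit full diversity families and all algorithms, lies between
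\[
2^{R_e/\mathrm{polylog}\,N}\qquad\text{and}\qquad2^{O(R_e)}.
\]

\subsection{The Need for the Effective Rate}

Counting dimensions alone cannot give a lower bound for all decoders, as a badly conditioned version of the same code shows.

\begin{prop}
\label{prop_deg}
With $q=N$ and $a=KM^{K+1}$, the full diversity code \eqref{eq_code} has $R\geq2N(1-\epsilon)$ and $R_e<1$, and it is ML decodable in polynomial time.
\end{prop}
\begin{IEEEproof}
The bound on $R$ is as before. Since $N\|\mathbf{a}\|^2\geq K$, we have $R_e\leq2/T<1$.

Let $\bQ'$ be the matrix of the quadratic form $\|\bX_0(\bx)\bH\|_F^2$. Then $|\bQ'_{ij}|\leq h$. Up to terms not involving $x_i$, the metric depends on the other symbols only through $2ha_ix_iv_i$, where
\[
v_i=\sum_{j\neq i}a_jx_j+\frac{1}{ha_i}\sum_{j\neq i}\bQ'_{ij}x_j.
\]
So the smallest optimal value of $x_i$ is a step function of $v_i$ with at most $M$ pieces. The last term of $v_i$ has modulus at most $KM/a_i\leq a_i$. Hence $v_i$ is at distance less than $2a_i$ from $\sum_{j<i}a_jx_j$. For distinct prefixes these partial sums differ by at least $2a_{i-1}\geq4a_i$. The list construction of Theorem \ref{thm_up} therefore applies one symbol at a time, with open intervals of radius $2a_i$, and gives lists of size at most $KM$.
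\end{IEEEproof}

\section{Discussion}
\label{sec5}

The tradeoff between rate and ML decoding complexity was studied without any assumption on the decoder. For explicit codes whose effective rate grows as a power of $N$, no choice of weight matrices avoids NP-hardness. Under randomized ETH, the logarithm of the least possible complexity equals the effective rate up to a polylogarithmic factor. The hard channels are well conditioned, so the difficulty is not caused by deep fades.

The following questions remain open.
\begin{enumerate}
\item The codes of Section \ref{sec4} have full diversity, but their coding gain is guaranteed only to be positive, and they are not proposed for use in practice. For full rate codes with large coding gain, such as perfect codes, the true exponent may be closer to $N^2$ than to $N$.
\item The reduction uses $N$ receive antennas, and extends to more by appending zero columns to $\bH$. How does the tradeoff change with fewer receive antennas?
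\item Case B requires $R>1$. At $R=1$ the interference can vanish altogether, but the orthogonal designs of \cite{TJC} which achieve this have exponential delay. Is ML decoding NP-hard at every constant rate for designs with cubic shaping, unitary weight matrices and polynomial delay?
\item The lower bounds are for the worst case. It is not known whether they have an analogue, valid for all codes, when the channel and the noise are random.
\end{enumerate}

\end{document}
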